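\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\dd}{{\mathbb D}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\red}{\operatorname{red}}
\newcommand{\res}{\operatorname{Res}}

\begin{document}

\title{Projective models of Moishezon families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar proved that a Moishezon family over a disc, whose central fiber is log terminal and not uniruled, has a fiberwise bimeromorphic projective model with mild singularities. We give a short proof, using one run of the minimal model program and one Poincar\'e residue.
\end{abstract}

\maketitle

\tableofcontents

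Let $\dd$ be a complex disc with coordinate $t$. One calls a proper morphism $g:X\to \dd$ {\it Moishezon} when $X$ is bimeromorphic over $\dd$ to a closed subspace of some $\p^N\times\dd$. A bimeromorphic map over $\dd$ is {\it fiberwise bimeromorphic} when it restricts to a bimeromorphic map on each fiber.

This note gives a simpler proof of the main result of \cite{Kol22} on the existence of fiberwise bimeromorphic projective models.

The statement and its history are in Section~\ref{sec.1}, and Section~\ref{sec.2} lists the general theorems that we quote. The proof is in Section~\ref{sec.3}, except for a local computation, which is done in Section~\ref{sec.4}.

\section{The theorem}\label{sec.1}

\begin{thm}\cite[Thm.28]{Kol22}\label{main.thm}
Suppose that the central fiber $X_0$ of a flat, proper, Moishezon morphism $g:X\to\dd$ is log terminal and not uniruled. After shrinking $\dd$, there are a flat, projective morphism $X^{\rm p}\to\dd$ and a fiberwise bimeromorphic map $X\map X^{\rm p}$ with the following properties.
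\begin{enumerate}
\item The central fiber $X^{\rm p}_0$ is log terminal.
\item For $s\neq 0$, the fiber $X^{\rm p}_s$ is terminal and not uniruled.
\item The canonical class $K_{X^{\rm p}}$ is $\q$-Cartier.
\end{enumerate}
\end{thm}

{\it Comments \ref{main.thm}.4.} We take $X_0$ to be connected; otherwise one treats its components separately. Although $K_{X_0}$ is $\q$-Cartier, $K_X$ need not be. Conjecture~5 of \cite{Kol22} also covers uniruled central fibers and has a version for canonical singularities. We do not address these.

\begin{say}[Earlier work]\label{earlier.say}
The plan is Koll\'ar's. One takes a resolution $Y\to X$ that is projective over $\dd$, and runs a minimal model program (MMP), perturbed by a small multiple of an ample divisor $H$. The difficulty is to show that the birational transform $S$ of $X_0$ is the only component of $Y_0$ that survives.

The proof in \cite[29]{Kol22}, the only earlier one we know of, does this by controlling the singularities of the total space $X$. Besides the MMP, it uses
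\begin{enumerate}
\item a canonical modification of $X$, whose central fiber is shown to be log terminal and bimeromorphic to $X_0$,
\item inversion of adjunction on this modification,
\item equivariant semi-stable reduction,
\item restricted base loci of divisors on Moishezon spaces, and
\item deformation and specialization of uniruledness, together with the pseudo-effectivity theorem of \cite{BDPP13}.
\end{enumerate}
None of these is needed here. We quote the MMP in the general form of \cite{Fuj22, DHP24}, where \cite{Kol22} quotes the semi-stable case from \cite{KNX18}. This by itself would remove (3) and give the existence of the modification in (1), but it would leave the rest of the list.

The main saving comes from proving less. We make no attempt to show directly that the other components of $Y_0$ lie in a base locus. Since the fibers are connected, it is enough to know this for their {\em intersections with $S$.} These are divisors over $X_0$, so the hypothesis on $X_0$ applies to them as it stands, by taking a residue (\ref{res.prop}). The discrepancies of $X$ play no role.

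Two steps are borrowed from elsewhere. For degenerations of $K$-trivial varieties, \cite[Thm.1.1]{KLSV18} shows that a non-uniruled component survives the MMP, and then excludes the other components by looking at where they meet it. The use of pluricanonical forms to detect the strata of a minimal model is familiar from the theory of the essential skeleton \cite{NX16}. For the related question of when a given map is fiberwise bimeromorphic, see \cite{CRT25}.
\end{say}

\section{Minimal models over a disc}\label{sec.2}

Our terminology follows \cite{KM98}, and $a(F,Y,\Delta)$ denotes the discrepancy of a divisor $F$ over $Y$. The disc is shrunk around $0$ whenever necessary. We use the same letter for a divisor and for its push-forwards in an MMP when no confusion is likely.

The analytic version of \cite{BCHM10} is \cite[Thm.1.4]{DHP24} or \cite[Thm.1.7]{Fuj22}. Combined with the base point free theorem \cite[Sec.4]{Nak87}, it gives the following.

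\begin{thm}[MMP with scaling]\label{mmp.thm}
Let $Y$ be a connected manifold and $Y\to\dd$ a projective surjection. Let $\Gamma, A$ be effective $\q$-divisors such that $(Y,\Gamma+A)$ is klt, $\Gamma$ is big over $\dd$, and both $A$ and $K_Y+\Gamma+A$ are ample over $\dd$. Then, over a smaller disc, there is a finite sequence of divisorial contractions and flips
$$
Y=Y^0\map Y^1\map\cdots\map Y^r
$$
with the following properties.
\begin{enumerate}
\item Each $Y^i$ is normal, projective over $\dd$ and $\q$-factorial over $0\in\dd$.
\item Each step comes from the contraction $\psi_i:Y^i\to Z^i$, over $\dd$, of an extremal ray $R$ such that $(K_{Y^i}+\Gamma)\cdot R<0$ and $(K_{Y^i}+\Gamma+\lambda A)\cdot R=0$ for some $\lambda>0$.
\item Either $K_{Y^r}+\Gamma$ is semiample over $\dd$, or there is one more contraction $\psi_r:Y^r\to Z^r$ as in {\rm (2)}, with $\dim Z^r<\dim Y$. \qed
\end{enumerate}
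\end{thm}

\begin{say}[Discrepancies and adjunction]\label{basic.say}
The usual proofs of the next 3 facts apply to analytic spaces; see \cite[3.38]{KM98} and \cite[Sec.4.1]{Kol13}. Let $(Y,\Delta)$ be a pair, where $\Delta$ is an effective $\q$-divisor.

(\ref{basic.say}.1) If $\phi:(Y,\Delta)\map(Y',\Delta')$ is a composite of $(K_Y+\Delta)$-negative divisorial contractions and flips, then
$$
a(F,Y',\Delta')\geq a(F,Y,\Delta)\quad\mbox{for every divisor $F$ over $Y$.}
$$
If equality holds, then $\phi$ is a local isomorphism at a general point of the center of $F$.

(\ref{basic.say}.2) Consequently, for $m$ sufficiently divisible, sections of $m(K_{Y'}+\Delta')$ pull back, as meromorphic $m$-canonical forms, to sections of $m(K_Y+\Delta)$.

(\ref{basic.say}.3) Let $T$ be a component of $\Delta$ with coefficient 1 and $\bar T$ its normalization. Then $(K_Y+\Delta)|_{\bar T}\sim_{\q}K_{\bar T}+\Theta$ with $\Theta\geq 0$. If $\Delta=T$ is normal and Cartier, then $\Theta=0$. If, in addition, $(Y,T)$ is plt, then $T$ is log terminal.
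\end{say}

An {\it lc center} of an lc pair is the center of a divisor with discrepancy $-1$. If $Y$ is smooth and $B$ is a reduced, simple normal crossing (snc) divisor, then the lc centers of $(Y,B)$ are the irreducible components of the intersections of components of $B$. The following is in \cite{Amb11} for varieties and in \cite[Thm.7.1]{Fuj24} for analytic spaces.

\begin{thm}\label{lcc.thm}
For an lc pair, the intersection of 2 lc centers is a union of lc centers, and an lc center that contains no smaller one is normal. \qed
\end{thm}

\begin{thm}\cite{MM86}\label{mm.thm}
Let $V$ be a normal, projective variety. Assume that through a general point of $V$ there is an irreducible curve $C$, contained in the smooth locus, such that $K_V\cdot C<0$. Then $V$ is uniruled. \qed
\end{thm}

(This is stated in \cite{MM86} for smooth varieties; apply it to a resolution of $V$ that is an isomorphism over the smooth locus.)

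\section{Projective models}\label{sec.3}

\begin{say}[Proof of (\ref{main.thm})]\label{pf}
Set $n:=\dim X_0$. Since $g$ is flat and $X_0$ is normal and connected, we may assume that $X$ and all the $X_s$ are normal and that $g_*\o_X=\o_{\dd}$. Hence every normal, proper, bimeromorphic model of $X\to\dd$ has connected fibers.

\medskip
(\ref{pf}.1) {\it The resolution.} Starting with a projective model of $X$, Hironaka's Chow lemma \cite{Hir75} and resolution give a bimeromorphic morphism $f:Y\to X$ such that $Y$ is smooth, $h:=g\circ f$ is projective and $B:=\red Y_0$ is snc. We may assume that $h$ is smooth over $\dd\setminus\{0\}$. Write
$$
B=S+E,
$$
where $S$ is the birational transform of $X_0$. As $X$ is normal, $f$ is an isomorphism over a general point of $X_0$. So $S$ has multiplicity 1 in $Y_0$, and $E$ is $f$-exceptional. Let $H$ be a general hyperplane section of $Y\subset\p^N\times\dd$; then $B+H$ is snc.

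Apply (\ref{res.prop}) to each of the finitely many irreducible components of $S\cap E$. We get that, for every sufficiently small, rational $0<\epsilon<1$,
$$
\mbox{every section of $m(K_Y+B+\epsilon H)$ defined near $Y_0$ vanishes on $S\cap E$,}
\eqno{(*)}
$$
whenever $m$ and $m\epsilon$ are positive integers. Fix such an $\epsilon$.

\medskip
(\ref{pf}.2) {\it The MMP.} Choose a rational $\delta>0$ such that $\delta Y_0\leq B$. Apply (\ref{mmp.thm}) to
$$
\Gamma:=B-\delta Y_0+\epsilon H\quad\mbox{and}\quad A:=\tfrac12 H_1,
$$
where $H_1\in|2kH|$ is general and $k\gg 1$. The central fiber is the divisor of $t$, so $\Gamma\sim_{\q}B+\epsilon H$ on every $Y^i$. Thus each contracted ray $R$ satisfies
$$
(K_{Y^i}+B+\epsilon H)\cdot R<0=\bigl(K_{Y^i}+B+(\epsilon+\lambda k)H\bigr)\cdot R.
$$
This forces $H\cdot R>0$, and then $(K_{Y^i}+B)\cdot R<0$. So we have an MMP for both of the pairs $(Y,B)$ and $(Y,B+\epsilon H)$. Denote the result by $\phi:Y\map Y':=Y^r$, and the push-forwards of $B,S,H$ by $B',S',H'$. We show that $X^{\rm p}:=Y'$ works.

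\medskip
(\ref{pf}.3) {\it The divisor $S$ survives, and $K_{Y'}+B'+\epsilon H'$ is semiample over $\dd$.} Otherwise, for some $i$, the transform $S^i\subset Y^i$ of $S$ is a divisor and $\dim\psi_i(S^i)<n$. This is clear if $S$ gets contracted. In the second case of (\ref{mmp.thm}.3) it holds with $i=r$, since $Z^r$ is irreducible and dominates $\dd$, so its central fiber has dimension $<n$.

Let $V$ be the normalization of $S^i$. It is a projective variety, bimeromorphic to $X_0$. By (\ref{basic.say}.3) we have $(K_{Y^i}+B)|_V\sim_{\q}K_V+\Theta$ with $\Theta\geq0$. The fiber of $V\to Z^i$ through a general point $v\in V$ is positive dimensional, and it meets the singular locus of $V$ in codimension $\geq 2$. Cutting this fiber by general hyperplanes through $v$, we get an irreducible curve $C\ni v$ in the smooth locus of $V$. Since $v$ is not in $\Theta$ and $C$ is contracted by $\psi_i$,
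$$
K_V\cdot C\leq (K_V+\Theta)\cdot C<0.
$$
So $X_0$ is uniruled by (\ref{mm.thm}), a contradiction.

\medskip
(\ref{pf}.4) {\it All of $E$ is contracted.} The pair $(Y,B)$ is lc, hence so is $(Y',B')$ by (\ref{basic.say}.1). A divisor with discrepancy $-1$ for $(Y',B')$ then has discrepancy $-1$ for $(Y,B)$. Thus (\ref{basic.say}.1) also shows that
$$
\mbox{$\phi^{-1}$ is a local isomorphism at a general point of every lc center of $(Y',B')$.}
\eqno{(**)}
$$

Suppose that $B'\neq S'$. Since $Y'_0$ is connected, $S'$ meets another component of $B'$, and their intersection contains an lc center by (\ref{lcc.thm}). Let $y'$ be a general point of this center. By $(**)$, $\phi^{-1}$ is a local isomorphism at $y'$, and $y:=\phi^{-1}(y')$ lies in $S\cap E$. By (\ref{pf}.3), some $m(K_{Y'}+B'+\epsilon H')$ has a section near $Y'_0$ that is nonzero at $y'$. By (\ref{basic.say}.2), it pulls back to a section of $m(K_Y+B+\epsilon H)$, and this is nonzero at $y$. This contradicts $(*)$.

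\medskip
(\ref{pf}.5) {\it The central fiber.} The normal, irreducible space $Y'$ dominates $\dd$, so it is flat over $\dd$. Since $S$ has multiplicity 1, (\ref{pf}.4) says that $Y'_0=S'=B'$. Both $K_{Y'}+B'$ and $B'=Y'_0$ are $\q$-Cartier, which gives (\ref{main.thm}.3).

An lc center of $(Y,B)$ of codimension $\geq2$ lies on 2 components of $B$, while $B'$ has only 1 component. So, by $(**)$, the only lc center of $(Y',S')$ is $S'$. Thus $(Y',S')$ is plt, and $S'$ is normal by (\ref{lcc.thm}). Now (\ref{main.thm}.1) follows from (\ref{basic.say}.3).

Since $Y'_0$ is normal, we may assume that all the $Y'_s$ are normal. The map $X\map Y'$ is an isomorphism on a Zariski open subset of $X$ that meets $X_0$. This subset meets all nearby fibers, as $g$ is open. The fibers of $X$ and of $Y'$ are irreducible, so $X\map Y'$ is fiberwise bimeromorphic. For the same reason, $Y_s\map Y'_s$ is birational for small $s\neq0$.

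\medskip
(\ref{pf}.6) {\it The other fibers are terminal.} Take a resolution $q:W\to Y'$ whose exceptional set is a divisor. We may assume that $W_s$ is smooth for $s\neq 0$, and that the exceptional divisors $F_j$ not contained in $W_0$ dominate $\dd$. Over $\dd\setminus\{0\}$ we have
$$
K_W=q^*K_{Y'}+\textstyle\sum_j a_jF_j,\quad\mbox{where}\quad a_j=a(F_j,Y',B')\geq a(F_j,Y,B)\geq 0.
$$
If $F_j$ is a divisor on $Y$, then it is contracted by $\phi$ and the first inequality is strict by (\ref{basic.say}.1). Otherwise the second is strict, since $Y$ is smooth and the center of $F_j$ is not contained in $B$. So every $a_j>0$.

For $s\neq0$, the sets $q(F_j)$ meet $Y'_s$ in codimension $\geq2$. So the exceptional divisors of $W_s\to Y'_s$ are exactly the components of the $F_j\cap W_s$. Restricting the above formula to $W_s$ shows that $Y'_s$ is terminal.

\medskip
(\ref{pf}.7) {\it The other fibers are not uniruled.} It is enough to prove this for the $Y_s$. We work over the disc of (\ref{pf}.1), which does not depend on $\epsilon$. For every small, rational $\epsilon>0$, (\ref{pf}.3) and (\ref{basic.say}.2) give an $m$ such that
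$$
h_*\o_Y\bigl(m(K_Y+B+\epsilon H)\bigr)
$$
is nonzero near $0$. This sheaf is coherent and torsion free, hence locally free of positive rank on the whole disc. A member of a local basis at $s\neq0$ is not divisible by $t-s$, so it restricts to a nonzero section of $m(K_{Y_s}+\epsilon H|_{Y_s})$.

If $Y_s$ were uniruled, it would contain a free rational curve $C$; see \cite[IV.1.9]{Kol96}. Such a curve has $K_{Y_s}\cdot C\leq-2$ and meets every effective divisor nonnegatively. We would get $0\leq -2+\epsilon(H\cdot C)$ for all small, rational $\epsilon>0$, which is absurd. This completes (\ref{main.thm}.2). \qed
\end{say}

\section{Residues}\label{sec.4}

It remains to justify $(*)$. This is the only place where the discrepancies of $X_0$ are used. The argument is local on $X$ and needs neither projectivity nor any condition on $K_X$.

\begin{prop}\label{res.prop}
Let $X$ be a normal analytic space and $X_0\subset X$ an irreducible, log terminal Cartier divisor. Let $f:Y\to X$ be a resolution and $S+E+H$ a reduced, snc divisor on $Y$, where $S$ is the birational transform of $X_0$ and $E$ is $f$-exceptional. Let $P$ be an irreducible component of $S\cap E$.

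Then there is an $\epsilon_P>0$ with the following property. If $0<\epsilon<\epsilon_P$ and $m, m\epsilon$ are positive integers, then every section of $m(K_Y+S+E+\epsilon H)$ over a neighborhood of $f^{-1}(X_0)$ vanishes along $P$.
\end{prop}

Proof. The restriction $S\to X_0$ is a resolution and $P$ is a divisor on $S$. Its discrepancy is $a:=a(P,X_0)>-1$. (If $P$ is not exceptional over $X_0$, then $a=0$.)

Pick $y\in P$ and set $x:=f(y)$. Since $f$ is an isomorphism over a general point of $X_0$, the analytic set $f(H)\cap X_0$ is nowhere dense in $X_0$. So there is a holomorphic function $u$ near $x\in X$ that vanishes on $f(H)$ but not on the irreducible germ $(x\in X_0)$. Let $c<\infty$ be the order of vanishing of $(f^*u)|_S$ along $P$ near $y$. We choose $\epsilon_P$ such that $\epsilon_Pc\leq 1+a$ and $\epsilon_P>0$. Then $\epsilon c<1+a$ for every $0<\epsilon<\epsilon_P$.

Let $\sigma$ be a section of $m(K_Y+S+E+\epsilon H)$ that does not vanish along $P$. Passing to a power of $\sigma$, we may assume that $mK_{X_0}$ is Cartier. View $\sigma$ as a meromorphic $m$-canonical form. Over a neighborhood of $x$, the form
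$$
\sigma_1:=(f^*u)^{m\epsilon}\,\sigma
$$
has no pole along $H$, so it is a section of $m(K_Y+S+E)$. We compute the order along $P$ of its Poincar\'e residue $\res_S\sigma_1$ in 2 ways.

First we work on $Y$. The residue of $\sigma$ is a section of $m(K_S+E|_S+\epsilon H|_S)$ that does not vanish along $P\subset E|_S$. As a form on $S$, it has a pole of order $\geq m$ along $P$. Therefore
$$
\operatorname{ord}_P\res_S\sigma_1\leq m\epsilon c-m.
\eqno{(\ref{res.prop}.1)}
$$

Next we work on $X$, near $x$. There is a closed analytic subset $T\subset X$ of codimension $\geq2$ that contains $f(E)$, such that $f$ is an isomorphism over $X\setminus T$. Thus $\sigma_1$ gives a section of $m(K_X+X_0)$ on $X\setminus T$. By Hartogs's theorem, it extends to the smooth locus of $X$. This locus contains every smooth point of $X_0$, because $X_0$ is Cartier. So the residue of $\sigma_1$ along $X_0$ is a holomorphic $m$-canonical form $\tau$ on the smooth locus of $X_0$. As $X_0$ is normal, $\tau$ extends to a section of the line bundle $\o_{X_0}(mK_{X_0})$.

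The pull-back of $\tau$ to $S$ equals $\res_S\sigma_1$, since the two agree over $X_0\setminus T$. By the definition of the discrepancy,
$$
\operatorname{ord}_P\res_S\sigma_1\geq ma.
\eqno{(\ref{res.prop}.2)}
$$
Together, (\ref{res.prop}.1--2) give that $\epsilon c\geq 1+a$, a contradiction. \qed

\begin{rem}
It is enough to assume that $(X_0,\Theta)$ is klt for some effective $\q$-divisor $\Theta$. Indeed, for $m$ sufficiently divisible, $\tau$ is then a section of the line bundle $\o_{X_0}\bigl(m(K_{X_0}+\Theta)\bigr)$, and (\ref{res.prop}.2) holds with $a:=a(P,X_0,\Theta)>-1$. Section~\ref{sec.3} is unchanged, so (\ref{main.thm}) holds under this weaker assumption as well.
\end{rem}

\end{document}
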